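\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The Frenkel--Weiner theorem by induction]
{The Frenkel--Weiner theorem by induction on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alice learns the value of a random variable and hands Bob a single
$n$-level system. Bob gives an answer, and the two are paid according to
the value and the answer. Frenkel and Weiner proved that in every such
game, a classical system earns as much on average as a quantum one.
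Their proof uses mixed discriminants and the Supply--Demand Theorem.

We give a short proof that needs neither determinants nor matching
theory. Its core is an induction in which one dimension of the Hilbert
space is exchanged for one classical state. The only tools are the
spectral theorem and a separating hyperplane.
\end{abstract}

\maketitle

\section{Introduction}

A measurement on a quantum $n$-level system may have far more than $n$
outcomes. A classical $n$-state system, on the other hand, merely lets
the sender point at one item on a list of length $n$. Can the extra
outcomes be put to any use?

Consider the following game. There are $k$ boxes, and prizes are hidden
in a random set $S$ of them. Alice is told $S$ and sends her system to
Bob, who opens one box. If the system is classical, they agree in advance
on a list $N$ of at most $n$ boxes, and they win when $N$ meets $S$. If it
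is quantum, Bob performs a measurement $E_1,\dots,E_k$ and opens the box
named by the outcome. With Alice's best choice of state, they then win
with probability $\|E_S\|$, the largest eigenvalue of
$E_S=\sum_{i\in S}E_i$.

For instance, let $n=2$ and $k=3$, and let the $E_i$ be $2/3$ times the
projections onto three equiangular lines in the real plane. Then
$\|E_S\|$ is $2/3$ if $|S|=1$, and $1$ if $|S|\ge2$. A uniformly random
pair of boxes meets $S$ with exactly these probabilities, so the qubit
has gained nothing.

Frenkel and Weiner \cite[Theorem 3]{FW} showed that nothing is ever
gained, whatever the dimension, the measurement and the rewards. More
precisely, when shared randomness is allowed, the two kinds of system
produce the same \emph{channel matrices}, i.e., the same tables of
conditional probabilities of Bob's answer given Alice's input. Their proof
builds a probability measure out of mixed discriminants, which are
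nonnegative by a result of Bapat \cite{B}. It computes certain
probabilities as determinants, bounds these by eigenvalues, and obtains
Alice's strategy from the Supply--Demand Theorem. Frenkel \cite{F} later
extended the theorem to noisy channels, again using mixed discriminants,
but with the Farkas Lemma in place of the Supply--Demand Theorem.

Here we dispense with determinants altogether. We put one random outcome
on the list, discard one direction of the Hilbert space, and repeat. For
each $S$, the expected gain from the new item pays for the expected loss
from the discarded direction. This observation is the new part of the
argument, and it settles the game above (Lemma~\ref{list}). General
rewards are then handled by integrating over their level sets, a standard
device that Frenkel uses in \cite[Lemma 2.3]{F}. The way we draw the list
is adapted from a sampling algorithm of Hough, Krishnapur, Peres and
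Vir\'ag \cite{HKPV}.

Section~\ref{proof} contains the entire proof and uses no result from
these papers. Section~\ref{comparison} explains how it is related to them.

\bigskip\noindent
\textbf{Notations and terminology.}
We write $[k]=\{1,\dots,k\}$, and $\chi_S$ for the indicator function of
a set $S$. A \emph{stochastic} matrix has nonnegative entries and column
sums $1$. For Hermitian operators, $X\ge Y$ means that $X-Y$ is positive
semidefinite. The identity operator is $\one$, and $\|\cdot\|$ is the
operator norm. A \emph{density matrix} is a matrix $\rho\ge0$ of trace
$1$. Operators $E_1,\dots,E_k\ge0$ with sum $\one$ form a \emph{positive
operator valued measure} (POVM), and we put $E_S=\sum_{i\in S}E_i$ for
$S\subseteq[k]$.

\section{Classical and quantum channel matrices}\label{proof}

Fix positive integers $n$, $k$ and $l$. Alice has $l$ possible inputs,
which index the columns of a channel matrix, and Bob has $k$ possible
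answers, which index the rows. We follow the notation of \cite{FW}.

\begin{Def}
The \emph{classical set} $\mathcal C=\mathcal C_n(k,l)$ consists of the
convex combinations of those stochastic $k\times l$ matrices that have
entries in $\{0,1\}$ and at most $n$ nonzero rows.
\end{Def}

\begin{Def}
The \emph{quantum set} $\mathcal Q=\mathcal Q_n(k,l)$ consists of the
convex combinations of the matrices $(\tr(E_i\rho_j))_{i\in[k],\,j\in[l]}$
arising from a POVM $E_1,\dots,E_k$ and density matrices
$\rho_1,\dots,\rho_l$ on $\C^n$.
\end{Def}

\begin{Th}[Frenkel and Weiner]\label{main}
$\mathcal C=\mathcal Q$.
\end{Th}

One inclusion is routine.

\begin{proof}[Proof of $\mathcal C\subseteq\mathcal Q$]
A stochastic $0$-$1$ matrix with at most $n$ nonzero rows is given by an
encoding $g:[l]\to[n]$ and a decoding $h:[n]\to[k]$: the $1$ in column $j$
lies in row $h(g(j))$. Let $e_1,\dots,e_n$ be the standard basis of
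$\C^n$. The choice $\rho_j=e_{g(j)}e_{g(j)}^*$ and
$E_i=\sum_{m:\,h(m)=i}e_me_m^*$ produces this matrix.
\end{proof}

The other inclusion rests on the following lemma.

\begin{Lemma}\label{list}
For every POVM $E_1,\dots,E_k$ on an $n$-dimensional Hilbert space, there
is a random set $N\subseteq[k]$ with $1\le|N|\le n$ such that
\[
\Prob(N\text{ meets }S)\ge\|E_S\|\qquad\text{for all }S\subseteq[k].
\]
\end{Lemma}

\begin{proof}
If $n=1$, the $E_i$ are numbers, and we take $N=\{i\}$ with probability
$E_i$. Let $n\ge2$, and assume the lemma in dimension $n-1$.

Write $E_i=\sum_m\lambda_{im}u_{im}u_{im}^*$ with $\lambda_{im}\ge0$ and
unit vectors $u_{im}$. Taking traces shows that
$\sum_{i,m}\lambda_{im}=n$. Draw a random pair $(i,u)$, choosing
$(i,u_{im})$ with probability $\lambda_{im}/n$, and let $\Pi=\one-uu^*$.
The operators $\Pi E_1\Pi,\dots,\Pi E_k\Pi$ form a POVM on $u^\perp$.
Given $(i,u)$, let $N'$ be the random set that the induction hypothesis
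provides for this POVM, and put $N=N'\cup\{i\}$.

Fix $S$. Let $\mu=\|E_S\|\le1$, take a unit vector $v$ with $E_Sv=\mu v$,
and put $\theta=|u^*v|^2\in[0,1]$. By the choice of $(i,u)$,
\begin{equation}\label{means}
\Ex\,\theta=\frac{v^*\one v}{n}=\frac1n,
\qquad
\Ex\bigl(\theta\chi_S(i)\bigr)=\frac{v^*E_Sv}{n}=\frac\mu n.
\end{equation}
From $E_S\ge\mu vv^*$ we get
$\|\Pi E_S\Pi\|\ge\mu|\Pi v|^2=\mu(1-\theta)$. Therefore
\begin{equation}\label{step}
\Prob(N\text{ meets }S\mid i,u)\ge\mu(1-\theta)+\theta\chi_S(i).
\end{equation}
Indeed, for $i\notin S$ this follows from the induction hypothesis, and
for $i\in S$ the left side is $1$ while the right side is at most $1$.
By \eqref{means}, the expectation of the right side is
$\mu(1-1/n)+\mu/n=\mu$.
\end{proof}

\begin{proof}[Proof of $\mathcal Q\subseteq\mathcal C$]
Since $\mathcal C$ is convex, we need only consider a matrix $A$ with
entries $a_{ij}=\tr(E_i\rho_j)$. If $A$ were outside the polytope
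$\mathcal C$, a hyperplane would strictly separate the two. So it suffices
to find, for arbitrary real numbers $f_{ij}$, a matrix $B\in\mathcal C$
with
\begin{equation}\label{goal}
\sum_{i,j}f_{ij}a_{ij}\le\sum_{i,j}f_{ij}b_{ij}.
\end{equation}
Adding one constant to all the $f_{ij}$ changes both sides equally, as
the matrices are stochastic. We may thus assume $f_{ij}\ge0$.

Take $N$ from Lemma~\ref{list}, and let $S_j(t)=\{i:f_{ij}>t\}$. Since
$\tr(E_S\rho_j)\le\|E_S\|$ for all $S$, we have, for each $j$,
\begin{equation}\label{levels}
\begin{split}
\sum_i f_{ij}a_{ij}
&=\int_0^\infty\tr\bigl(E_{S_j(t)}\rho_j\bigr)\,dt\\
&\le\int_0^\infty\Prob\bigl(N\text{ meets }S_j(t)\bigr)\,dt
=\Ex\max_{i\in N}f_{ij}.
\end{split}
\end{equation}
Summing over $j$, we see that some value $N_0$ of $N$ satisfies
\[
\sum_{i,j}f_{ij}a_{ij}\le\sum_j\max_{i\in N_0}f_{ij}.
\]
Let column $j$ of $B$ have a $1$ in a row $i\in N_0$ where this maximum is
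attained, and zeros elsewhere. Then $B$ has at most $n$ nonzero rows, so
$B\in\mathcal C$, and \eqref{goal} holds.
\end{proof}

\begin{Rem}(All states at once.)
In \cite{FW}, the shared randomness depends on the POVM alone. Our
argument gives this too. Let $K$ be the set of distributions on $[k]$ that
Alice can produce by looking at $N$ and choosing one of its elements,
possibly at random. This set is compact and convex, and the maximum of
$\sum_if_ip_i$ over $p\in K$ is $\Ex\max_{i\in N}f_i$. By \eqref{levels}
and separation, $K$ contains $(\tr(E_i\rho))_{i\in[k]}$ for every density
matrix $\rho$. Hence the one random list $N$ serves any family of states,
finite or infinite.
\end{Rem}

\section{Comparison with earlier arguments}\label{comparison}

The proof above never determines the distribution of $N$. To place it
among earlier work, we now do so. The mixed discriminant $D$ is the
symmetric $n$-linear form with $D(X,\dots,X)=\det X$. Let $u$ be a unit
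vector, and write $X'$ for the compression of $X$ to $u^\perp$. Polarizing
the coefficient of $t$ in the identity
$\det(X+tuu^*)=\det X+t\det X'$ gives
\[
D(uu^*,X_2,\dots,X_n)=\frac1n\,D(X_2',\dots,X_n').
\]
It follows by induction that our procedure draws the outcomes
$i_1,\dots,i_n$, in this order, with probability
$D(E_{i_1},\dots,E_{i_n})$. This is the measure of Frenkel and Weiner.
They prove that, under it, all the outcomes avoid $S$ with probability
$\det(\one-E_S)\le1-\|E_S\|$. So the statement of Lemma~\ref{list} is
implicit in \cite{FW}, and what is new is its proof. The one-step estimate
\eqref{step} replaces the mixed discriminant, its positivity and the
determinant bound.

When all the $E_i$ have rank one, the procedure is the algorithm of
\cite[Algorithm 18 and Proposition 19]{HKPV} for sampling a determinantal
projection process. In that case, Lemma~\ref{list} is also an instance of
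Lyons's stochastic domination theorem \cite[Theorem 6.2]{L}. We have
borrowed from this theory only the idea of passing to orthogonal
complements one vector at a time.

Finally, the passage from Lemma~\ref{list} to Theorem~\ref{main} is the
dual form of the matching step of \cite{FW}. That step is also used, with
a hypothesis phrased as in Lemma~\ref{list}, in the recent work of Bencze
and Frenkel \cite{BF} on cross-polytopes. Duality and level sets appear in
the proof of the noisy theorem in \cite{F}, where they are combined with
mixed discriminant inequalities and von Neumann's trace inequality. For
Theorem~\ref{main}, the single computation \eqref{levels} is enough.

\end{document}
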